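\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Spherical maximal estimates in arbitrary step]{$L^p$ estimates for spherical maximal operators on stratified groups of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study averages over horizontal spheres in a stratified Lie group of arbitrary step, whose first layer has dimension $d$. For $d\ge4$ we prove that the maximal operator over any set of radii of Minkowski dimension less than one is bounded on $L^p$ for $p\ge 2$. No smaller $p$ works for all such groups and sets. For $d\ge 3$ we bound the maximal operator over all radii on $L^2$ with an arbitrarily small power loss. For circles we find the sharp loss, and we show that the circular maximal operator can be unbounded on $L^p$ for any given $p<3$. The proofs reduce $L^2$ estimates to functions definable in an o-minimal structure.
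\end{abstract}
\maketitle

\section{Introduction}
By the theorems of Stein \cite{St} and Bourgain \cite{B}, the spherical maximal operator on $\R^d$, $d\ge2$, is bounded on $L^p$ exactly when $p>d/(d-1)$. If the radii are confined to a set of dimension $\beta$, in the sense defined below, the critical exponent becomes $1+\beta/(d-1)$. This is due to Seeger, Wainger and Wright \cite{SWW}.

The same questions can be asked on any stratified group $G$. Let $\g=V_1\oplus\dots\oplus V_r$ be its Lie algebra, so that $V_{j+1}=[V_1,V_j]$. We identify $G$ with $\g=\R^n$ by the exponential map, and $V_1$ with $\R^d$. The product $x\cdot y$ is then polynomial, and Lebesgue measure is a Haar measure. With $\sigma$ the normalized measure on the unit sphere $\Sp\subset V_1$, we set
\[ A_tf(x)=\int_{\Sp} f(x\cdot t\omega)\,d\sigma(\omega),\qquad \cM_Ef(x)=\sup_{t\in E}|A_tf(x)|,\quad E\subset(0,\infty). \]
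Maximal functions are defined a priori for $f\in C_c(G)$.

Nevo and Thangavelu \cite{NeT} introduced $\cM_{(0,\infty)}$ on the Heisenberg groups. For $d\ge4$ its sharp range there was found by M\"uller and Seeger \cite{MS} and by Narayanan and Thangavelu \cite{NaT}. Ryu and Seeger \cite{RyS} extended this to all groups of step two with $d\ge3$. See \cite{RSS,RSS2} for $L^p$--$L^q$ bounds and restricted radii, and \cite{Kim,Ryu} for recent related work. On the first Heisenberg group, Beltran, Guo, Hickman and Seeger \cite{BGHS} proved $L^p$ bounds for Heisenberg radial functions, and J.~Lee and S.~Lee \cite{LL} derived the corresponding $L^p$--$L^q$ bounds from local smoothing for the wave equation.

These results rest on explicit information about an oscillatory integral, which is not available in arbitrary step. There, the only maximal theorem for these averages that we know of is the lacunary theorem of Govindan Sheri, Hickman and Wright \cite{GHW}. It uses a small gain of regularity at a fixed radius, and such a gain can only handle sets $E$ of small dimension, depending on $G$.

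\begin{defn}
Let $N(E,\rho)$ be the least number of intervals of length $\rho$ that cover $E$, and put $E_k=(2^{-k}E)\cap[1,2]$. We say that $E$ has \emph{dimension at most $\beta$} if $N(E_k,\rho)\le C\rho^{-\beta}$ for all $k\in\Z$ and $0<\rho<1$.
\end{defn}

Our main result covers every dimension below one, in every step.

\begin{thm}\label{main}
Let $G$ be a stratified group with $d\ge4$, and let $\beta<1$. There is $p_0=p_0(G,\beta)<2$ such that
\[ \|\cM_Ef\|_p\lesssim\|f\|_p,\qquad p_0<p\le\infty, \]
whenever $E$ has dimension at most $\beta$. Conversely, let $d\ge 2$, let $E\subset[1,2]$ have upper Minkowski dimension $\beta$, and let $p<1+\beta$. Then $\cM_E$ is unbounded on $L^p$ of the free nilpotent group with $d$ generators and sufficiently large step.
\end{thm}

Thus $2\le p\le\infty$ is exactly the range in which the estimate holds for all of these groups and sets. Unlike in $\R^d$, the range does not improve as $d$ grows.

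For the full set of radii we consider the thickened operator
\[ \cM^\delta f(x)=\sup_{t>0}\frac1{\delta t}\int_t^{(1+\delta)t}|A_sf(x)|\,ds,\qquad 0<\delta<1. \]
Throughout, $\gamma=1$ if $d\ge3$ and $\gamma=1/2$ if $d=2$.

\begin{thm}\label{full}
On every stratified group with $d\ge2$, and for every $\epsilon>0$,
\[ \|\cM^\delta f\|_2\lesssim \delta^{-\frac{1-\gamma}2-\epsilon}\|f\|_2 . \]
When $d=2$, no exponent smaller than $1/4$ is valid for all groups. Moreover, for each $p<3$ there is a stratified group with $d=2$ on which $\cM_{(0,\infty)}$ is unbounded on $L^p$.
\end{thm}

For $d\ge3$ the loss is $\delta^{-\epsilon}$. By summation over dyadic $\delta$, the maximal operator of Stein's means, with kernel $(1-|w|^2)_+^{\alpha-1}$ on $V_1$, is then bounded on $L^2(G)$ for every $\alpha>0$. It also follows that a compact set containing a horizontal sphere about each point of a set of positive measure has Hausdorff dimension $n$. Indeed, otherwise it can be covered by sets $K_j$, $j\ge j_0$, whose $C2^{-j}$-neighborhoods $\widetilde K_j$ have measure $O(2^{-\eta j})$, with $\eta>0$ fixed and $j_0$ arbitrarily large. But $\sum_{j\ge j_0}\cM^{2^{-j}}1_{\widetilde K_j}\gtrsim1$ on a fixed set of positive measure.

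We do not prove that $\cM_{(0,\infty)}$ itself is bounded for some finite $p$ in arbitrary step, and our proof of Theorem \ref{main} does not reach $d=2,3$.

The argument has two parts. If the radius $t(x)$ that attains the supremum has bounded complexity, then the maps $x\mapsto x\cdot t(x)\omega$ have bounded multiplicity, and the $L^2$ maximal estimate is a change of variables. We show that this case suffices, up to a factor $\delta^{-\epsilon}$. The reason is that the norm of $\cT\cT^*$ is detected by finitely many of its powers, and these produce only functions definable in an o-minimal structure. For $d\ge3$ the outcome is a gain of almost half a derivative in $t$, as in the velocity averaging lemma of \cite{GLPS}. High powers of $\cT\cT^*$ on nilpotent groups go back to Christ \cite{Ch} and Ricci and Stein \cite{RS}. The o-minimality of volume functions was applied to oscillatory integrals in \cite{BGZZ}.

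Half a derivative is just short of what Theorem \ref{main} needs. The second part gains a little more by a chain of polynomial ideals, modelled on Kohn's algorithm for subelliptic multipliers \cite{Ko}. We prove that the chain leaves no bad frequencies by degenerating the complexified sphere to its null cone.

The introduction ends with the negative assertions of the two theorems.

\medskip
\noindent{\it Optimality of the exponents.}
Suppose that divergence free vector fields $X_1,\dots,X_d$ on $\R^N$ have complete flows and generate a nilpotent Lie algebra. Then every free nilpotent group with $d$ generators and large step acts on $\R^N$ preserving measure. By transference \cite{CW}, a maximal inequality on the group implies the same inequality on $\R^N$, with $x\cdot w$ replaced by the time one flow of $\sum w_jX_j$. Fix a large integer $m$.

For Theorem \ref{main} we dilate so that $E\subset[2,4]$. On $\R\times\R^{d-1}\times\R\ni(s,q,z)$ take
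\[ X_1=\partial_s+|q|^2\partial_z,\qquad X_j=\Gamma'(s)\partial_{q_j}\ \ (2\le j\le d),\qquad \Gamma(s)=s^m(1-s)^m. \]
Let $|s|\le\delta^{1/m}$ and $|q|\le\delta$. Let $w=(w_1,w')$ satisfy $|w|=t\in[2,4]$ and $|s+w_1-1|\le\delta$. When the first coordinate of the flow equals $u$, the second is
\[ q+(\Gamma(u)-\Gamma(s))w'/w_1=\Gamma(u)w'/w_1+O(\delta). \]
Hence the flow ends within $O(\delta)$ of
\[ \big(1,\ 0,\ z+c_m(t^2(1-s)^{-2}-1)\big),\qquad c_m=\textstyle\int_0^1\Gamma^2. \]
These $w$ fill a portion $\sim\delta$ of the sphere of radius $t$. So if $f$ is the characteristic function of the ball of radius $C\delta$ about $(1,0,0)$, then $\cM_Ef\gtrsim\delta$ on a set of measure $\gtrsim\delta^{d+1/m}N(E,\delta)$. An $L^p$ bound gives $\delta^{p+d+1/m}N(E,\delta)\lesssim\delta^{d+1}$, that is, $p\ge1+\beta-1/m$.

For Theorem \ref{full} take $X_j=\partial_j+a_j(y)\partial_z$ on $\R^2\times\R$. Here $a=a_1dy_1+a_2dy_2$ is a polynomial form with $a(0)=dy_1$ and $da=B\,dy_1\wedge dy_2$. The flow with $w=y-x$ sends $(x,z)$ to $(y,z+\Phi(x,y))$, where $\Phi(x,y)=\int_{[x,y]}a$. By Stokes' theorem,
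\[ \Phi(x,y)=\Phi(x,0)+y_1+(x_1y_2-x_2y_1)b(x)+O(|y|^2),\quad b(x)=\int_0^1(1-s)B(sx)\,ds. \]
Every polynomial $b$ arises in this way. We choose $b=x_2|x|^{-2}(1-(1-|x|^2)^m)$. Suppose that $1\le|x|\le1+\rho^{1/m}$, $x_1\ge1/2$, $|y|\le\rho$ and $|x-y|=t$. Since $|x|^2y_1=x_1\langle x,y\rangle-x_2(x_1y_2-x_2y_1)$, we obtain
\[ \Phi(x,y)=\Phi(x,0)+\frac{x_1(|x|^2-t^2)}{2|x|^2}+O(\rho^2). \]
Let $f$ be the characteristic function of $\{|y|\le\rho,\ |z|\le C\rho^2\}$, and let $t$ vary over $|t-|x||\le\rho/2$. Then both $\cM_{(0,\infty)}f$ and $\cM^{\rho^2}f$ are $\gtrsim\rho$ on a set of measure $\gtrsim\rho^{1+1/m}$. Since $\|f\|_p^p\sim\rho^4$, boundedness of $\cM_{(0,\infty)}$ forces $p\ge3-1/m$. Also $\|\cM^\delta\|_{2\to2}\gtrsim\delta^{-1/4+1/(4m)}$.

\section{Proof of Theorems \ref{main} and \ref{full}}
Here we deduce the positive assertions from Propositions \ref{ls} and \ref{gain}, whose proofs occupy Section \ref{pf}. The letter $c$ denotes a small positive constant that may change from line to line.

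\subsection{Decomposition}
Write $Af(x,t)=A_tf(x)$. For a bounded function $\psi$ supported in $[0,1]$ and for $0<\delta\le1$, set
\[ W^\psi_\delta u(x,t)=\int_0^1\psi(h)\,u(x,t+\delta h)\,dh,\qquad 1\le t\le2. \]
We call $\psi$ a \emph{wavelet} if it is real, piecewise polynomial, and $\int\psi=0$. For $E\subset[1,2]$, let $E(\delta)$ be the closed $\delta$-neighborhood of $E$ in $[1,2]$.

\begin{prop}\label{ls}
Let $d\ge2$ and let $\psi$ be a wavelet. For every $\epsilon>0$,
\[ \|W^\psi_\delta Af\|_{L^2(G\times[1,2])}^2\lesssim\delta^{\gamma-\epsilon}\|f\|_2^2 . \]
\end{prop}

\begin{prop}\label{gain}
Let $d\ge4$, let $\beta<1$, and let $\psi$ be a wavelet. There is $c=c(G,\beta)>0$ such that, if $E\subset[1,2]$ and $N(E,\rho)\le C\rho^{-\beta}$ for $0<\rho<1$, then
\[ \|W^\psi_\delta Af\|_{L^2(G\times E(\delta))}^2\lesssim\delta^{1+c}\|f\|_2^2 . \]
The implicit constant depends on $E$ only through $C$.
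\end{prop}

We also need a standard smoothing property. Below, a subscript $\C$ denotes complexification. In particular $\Sp_\C=\{\omega\in\C^d:\langle\omega,\omega\rangle=1\}$, where the inner product is extended bilinearly.

\begin{lem}\label{conv}
Let $\mu$ be either $\sigma$ or the image of $\chi(s)\,ds\,d\sigma(\omega)$ under $(s,\omega)\mapsto s\omega$, where $\chi\in C_c^\infty(\R)$. For large $m$, the convolution power $\mu^{*m}$ on $G$ has a bounded density $k$, and $\int|k(y\cdot g)-k(y)|\,dy\lesssim|g|^c$ for $|g|\le1$.
\end{lem}

\begin{proof}
The Zariski closures $Z_m$ of the $m$-fold products $\Sp_\C\cdots\Sp_\C$ are irreducible, and $Z_m\cdot\omega\subset Z_{m+1}$. Once their dimensions stop increasing, $Z_m$ is invariant under right multiplication by all $\omega\cdot\omega'^{-1}$. These elements generate $G_\C$ modulo commutators, and hence generate $G_\C$. So $Z_m=G_\C$ for large $m$.

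Thus $\mu^{*m}$ is the image of a smooth compactly supported density under an analytic map whose differential is onto almost everywhere. By \cite[Section 2]{RS}, such an image has a density satisfying an $L^1$ H\"older condition. In particular the density lies in $L^q$ for some $q>1$. By Young's inequality it becomes bounded when $m$ is increased.
\end{proof}

The operator $A_1$ is a self-adjoint contraction on $L^2$, so $\|A_1h\|_2^m\le\|A_1^mh\|_2\|h\|_2^{m-1}$. Taking $h=(A_s-I)f$, using Lemma \ref{conv} and rescaling, we get
\begin{equation}\label{orth}
\|A_t(A_s-I)\|_{2\to2}\lesssim(s/t)^c,\qquad 0<s\le t .
\end{equation}

\subsection{Global maximal estimate}
Let $u_k(x,t)=A_{2^kt}f(x)$. For a wavelet $\psi$, let $T_kf$ be the restriction of $W^\psi_\delta u_k$ to $G\times E_k(\delta)$. By scaling and the two propositions, $\|T_k\|_{2\to2}^2\lesssim L$. Here $L=\delta^{1+c}$ in the setting of Theorem \ref{main}, and $L=\delta^{\gamma-\epsilon}$ when $E=(0,\infty)$.

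Since $\int\psi=0$, we may replace $A_{2^ls}$ by $A_{2^ls}-I$ in $T_l$. Hence \eqref{orth} gives $\|T_kT_l^*\|\lesssim\min(L,2^{-c|k-l|})$. Schur's test for the operator matrix $(T_kT_l^*)$ yields
\begin{equation}\label{sumk}
\sum_k\|T_kf\|_2^2\lesssim L\log(2/\delta)\|f\|_2^2 .
\end{equation}

Now fix $\varphi(h)=6h(1-h)1_{[0,1]}(h)$ and $\psi(h)=2\varphi(2h)-\varphi(h)$. Both $\psi$ and $\psi'$ are wavelets, and
\begin{equation}\label{tele}
W^\varphi_{2^{-J}}=W_1^\varphi+\sum_{0\le j<J}W^\psi_{2^{-j}},\qquad \delta\,\partial_tW_\delta^\psi=-W_\delta^{\psi'} .
\end{equation}
Put $S_jf=\sup_k\sup_{t\in E_k}|W^\psi_{2^{-j}}u_k(\cdot,t)|$. On an interval $I$ of length $\delta$ we have $\sup_I|F|^2\lesssim\delta^{-1}\int_I(|F|^2+|\delta F'|^2)$. We apply this on the dyadic intervals of length $\delta=2^{-j}$ in $[1,2]$ that meet $E_k$. Then \eqref{sumk}, for $\psi$ and for $\psi'$, gives
\begin{equation}\label{Sj}
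\|S_jf\|_2^2\lesssim(1+j)\,2^jL\,\|f\|_2^2 .
\end{equation}
Next, the operator
\[ \mathfrak Mf(x)=\int_\Sp\sup_{t>0}\frac1t\int_0^t|f(x\cdot s\omega)|\,ds\,d\sigma(\omega) \]
is an average of one dimensional Hardy--Littlewood maximal operators. So it is bounded on $L^p$ for $p>1$. Clearly $|W_1^\varphi u_k|\lesssim\mathfrak Mf$ and $S_jf\lesssim2^j\mathfrak Mf$.

In the setting of Theorem \ref{main}, we let $J\to\infty$ in \eqref{tele} to get $\cM_Ef\lesssim\mathfrak Mf+\sum_jS_jf$. The norm of $S_j$ is $O(2^{-cj})$ on $L^2$ by \eqref{Sj}. It is $O(1)$ on $L^\infty$ and $O(2^j)$ on $L^{3/2}$. By interpolation the series converges in $L^p$ for $p_0<p<\infty$, with some $p_0<2$. The case $p=\infty$ is trivial.

For Theorem \ref{full}, take $E=(0,\infty)$, $f\ge0$ and $2^{-J}\sim\delta$. Then
\[ \cM^\delta f\lesssim\sup_k\sup_{1\le t\le2}W^\varphi_{2^{-J}}u_k\lesssim\mathfrak Mf+\sum_{j<J}S_jf, \]
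and \eqref{Sj} gives the stated bound. \qed

\section{Proof of Propositions \ref{ls} and \ref{gain}}\label{pf}
It suffices to prove both propositions with $G$ replaced on the left hand side by a fixed cube. Indeed, only the values of $f$ on a bounded set then matter. We can apply the local estimate to the left translates $f(g\,\cdot)$ and integrate over $g\in G$. We write $W_\delta=W_\delta^\psi$.

\subsection{Local smoothing estimate}
We prove a more flexible form of Proposition \ref{ls}. Let $K\subset G$ be a cube. Let $a(\pi;x,t,\omega)$ be a real semialgebraic function on $\R^N\times K\times[1,3]\times\Sp$ with $|a|\le1$, where $\pi$ is a parameter. For $F\in L^2(G\times\Sp)$ set
\[ U_aF(x,t)=\int_\Sp a(\pi;x,t,\omega)\,F(x\cdot t\omega,\omega)\,d\sigma(\omega). \]

\begin{prop}\label{kin}
Suppose that $\pi$, $\delta$ and $\kappa\ge\delta$ satisfy
\begin{equation}\label{kappa}
\int_{\{\omega:\,a(\pi;x,t,\omega)\ne0\}}\frac{d\sigma(\omega)}{|1+\langle b,\omega\rangle|+\delta}\le\kappa\qquad\text{for all }x,\ t\text{ and }b\in\R^d .
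\end{equation}
Then, for every $\epsilon>0$,
\[ \|W_\delta U_aF\|_{L^2(K\times[1,2])}^2\le C\delta^{1-\epsilon}\kappa\,\|F\|^2_{L^2(G\times\Sp)}, \]
with $C$ independent of $\pi$, $\delta$ and $\kappa$.
\end{prop}

For $s\le1/2$, the set $\{\omega:|1+\langle b,\omega\rangle|\le s\}$ is empty unless $|b|\ge1/2$. In that case it lies in a slab of width $4s$. So it has measure $O(s^\gamma)$, and \eqref{kappa} always holds with
\begin{equation}\label{kappa0}
\kappa=C\delta^{\gamma-1}\log(2/\delta).
\end{equation}
Taking $a=1$ and $F(y,\omega)=f(y)$, we obtain Proposition \ref{ls}.

Call a function of $(\pi,z)$ \emph{tame} if it has the form $\int_{[0,1]^M}H(\pi,z,v)\,dv$ with $H$ bounded and semialgebraic. From now on $\delta$ is counted among the parameters $\pi$, and further parameters may be added. By the theorem of Comte, Lion and Rolin \cite{CLR}, the volumes of the fibers of a bounded semialgebraic family are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. Hence tame functions are definable.

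We use three basic facts about definable families (see \cite{DM}). They are stable under first order definitions. Their fibers have a uniformly bounded number of connected components, so a function of one variable has a uniformly bounded number of intervals of monotonicity. Finally, a definable function is $C^1$ outside a closed null set.

Let $\cT=W_\delta U_a$, mapping $L^2(G\times\Sp)$ to $L^2(K\times[1,2])$. Its adjoint is
\[ \cT^*g(y,\omega)=\int_1^2\!\!\int_0^1\psi(h)\,a(\pi;x,s,\omega)\,g(x,t)\,dh\,dt,\qquad s=t+\delta h,\quad x=y\cdot(-s\omega), \]
where the integrand is zero if $x\notin K$. An integral over $\Sp$ can be written as an integral over the unit ball. Therefore $\cT$ and $\cT^*$ map tame functions to tame functions.

\begin{lem}\label{tame}
If $F$ is tame, then $\|\cT F\|_2^2\le C_F\,\delta\kappa\|F\|_2^2$, where $C_F$ does not depend on the parameters or on $\kappa$.
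\end{lem}

\begin{proof}
Let $u=U_aF$ and $\Psi(h)=\int_0^h\psi$. Put $u_1=W_\delta^\psi u$ and $u_0=W_\delta^\Psi u$. These functions are tame and continuous in $t$, and $\delta\,\partial_tu_0=-u_1$. The function $u_0(x,\cdot)$ has a bounded number of intervals of monotonicity, so
\[ \int_1^2|u_1|^2dt\le\delta\,\sup_t|u_1|\int_1^2|\partial_tu_0|\,dt\lesssim\delta\,\sup_t|u_1|\,\sup_t|u_0| . \]
It therefore suffices to show that $\|\sup_t|u_i|\|_{L^2(K)}^2\lesssim\kappa\|F\|_2^2$ for $i=0,1$.

Let $\tau(x)$ be the least $t\in[1,2]$ at which $|u_i(x,t)|$ is maximal. This function is definable. So it is $C^1$ on an open set $O$ of full measure in $K$, which we take to be the largest such set. Consider the maps
\[ \Phi_{h,\omega}(x)=x\cdot(\tau(x)+\delta h)\omega . \]
Identify tangent spaces with $\g$ by left translation. The differential of $\Phi_{h,\omega}$ is then
\[ Y\mapsto\Ad_{-(\tau+\delta h)\omega}\big(Y+(Y\tau)\omega\big). \]
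Its determinant is $J_\omega(x)=1+\langle b(x),\omega\rangle$, where $b(x)\in\R^d$ is the horizontal gradient of $\tau$. By the Cauchy--Schwarz inequality and \eqref{kappa},
\[ |u_i(x,\tau(x))|^2\lesssim\kappa\int_0^1\!\!\int_\Sp|F(\Phi_{h,\omega}(x),\omega)|^2\big(|J_\omega(x)|+\delta\big)\,d\sigma(\omega)\,dh . \]

The sets $\{x\in O:\Phi_{h,\omega}(x)=y,\ J_\omega(x)\ne0\}$ are discrete and form a definable family. So their cardinalities are uniformly bounded. By the area formula, the term with $|J_\omega|$ has integral $O(\kappa\|F\|_2^2)$ over $O$. The term with $\delta$ is at most
\[ \kappa\int_1^3\!\!\int_\Sp|F(x\cdot s\omega,\omega)|^2d\sigma(\omega)\,ds, \]
whose integral over $G$ is $2\kappa\|F\|_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kin}]
Let $B=\cT\cT^*$, and let $g$ be tame. Lemma \ref{tame} applies to $F=\cT^*g$ and gives
\[ \|\cT^*g\|_2^2\le\|g\|_2\|Bg\|_2\lesssim(\delta\kappa)^{1/2}\|g\|_2\|\cT^*g\|_2 . \]
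Hence $\|Bg\|_2\lesssim(\delta\kappa)^{1/2}\|\cT^*g\|_2\lesssim\delta\kappa\|g\|_2$.

The characteristic functions of boxes $Q\subset K\times[1,2]$ form a tame family, with the vertices of $Q$ as parameters. So does $B^m1_Q$ for each fixed $m$. Consequently, for $m>m_0$,
\[ \|B^m1_Q\|_2\le C_m(\delta\kappa)^{m-m_0}\|B^{m_0}1_Q\|_2, \]
uniformly in $Q$. Square this, divide by $|Q|$, sum over a dyadic partition of $K\times[1,2]$, and let the mesh tend to zero. For the Hilbert--Schmidt norms we get
\begin{equation}\label{HS}
\|B\|^m\le\|B^m\|_{HS}\le C_m(\delta\kappa)^{m-m_0}\|B^{m_0}\|_{HS}.
\end{equation}

Put $\bar g=\int_1^2|g(\cdot,t)|\,dt$, extended by zero outside $K$. Since $s\omega\cdot(-s'\omega)=(s-s')\omega$, we have
\[ |Bg(x,t)|\lesssim\delta^{-2}\int_{-2}^2\int_\Sp\bar g(x\cdot s\omega)\,d\sigma(\omega)\,ds . \]
By Lemma \ref{conv}, there is $m_0=m_0(G)$ such that the kernel of $B^{m_0}$ is $O(\delta^{-2m_0})$. So $\|B^{m_0}\|_{HS}\lesssim\delta^{-2m_0}$. As $\delta\kappa\ge\delta^2$, \eqref{HS} gives $\|B\|\le C_m'\,\delta\kappa\,\delta^{-4m_0/m}$. It remains to take $m>4m_0/\epsilon$.
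\end{proof}

\subsection{A chain of ideals}
For $\xi\in\g^*$ and $g\in G$ write $\xi^g=\xi\circ\Ad_g$, so that $(\xi^g)^h=\xi^{g\cdot h}$. For $w,u\in V_1$ let
\[ v(w,u)=\frac d{ds}\Big|_{s=0}(-w)\cdot(w+su)=\sum_{j\ge0}\frac{(-\ad_w)^ju}{(j+1)!}. \]
For $\alpha=(i,j)$, let $u_\alpha=\omega_ie_j-\omega_je_i$, and let $R_\alpha=\langle u_\alpha,\nabla_\omega\rangle$ be the corresponding rotation field. We work in the ring $\mathcal R$ of real polynomial functions of $(t,\xi,\omega)\in\R\times\g^*\times\Sp$. On it we have the derivations $R_\alpha$ and
\[ D_\alpha=R_\alpha+t\,\big\langle\xi\circ\ad_{v(t\omega,u_\alpha)},\nabla_\xi\big\rangle . \]
The latter satisfy
\begin{equation}\label{chain}
R_\alpha\big[p(t,\zeta^{t\omega},\omega)\big]=(D_\alpha p)(t,\zeta^{t\omega},\omega),\qquad\zeta\in\g^* .
\end{equation}
In the application, $R_\alpha$ turns a sphere about one of its points, and $D_\alpha$ moves a point along a fixed sphere.

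Let $\cG_0$ consist of the polynomials $p_\alpha=\xi(v(t\omega,u_\alpha))$. Given a finite set $\cG_l\subset\mathcal R$, let $\cG_l'$ consist of the elements of $\cG_l$ together with all polynomials of the following two types:
\begin{itemize}
\item[(I)] $R_\alpha p$, where $p\in\cG_l$;
\item[(II)] $D_\alpha p\,D_{\alpha'}q-D_{\alpha'}p\,D_\alpha q$, where $p,q\in\cG_l$.
\end{itemize}
Let $\cJ_{l+1}$ be the radical of the ideal generated by $\cG_l'$, and let $\cG_{l+1}$ be a finite set of generators of $\cJ_{l+1}$. Since $\mathcal R$ is Noetherian, $\cJ_{\ell+1}=\cJ_\ell$ for some $\ell\ge1$.

\begin{prop}\label{alg}
If $d\ge3$, the elements of $\cG_\ell$ have no common complex zero with $t\ne0$ and $\xi\ne0$.
\end{prop}

We prove this in Section \ref{pfalg}.

\subsection{Proof of Proposition \ref{gain}}
We may assume that $\delta$ is small. Put
\[ \eta=\delta^{1/8},\qquad\rho_0=\delta^{1/16},\qquad\Lambda=\delta^{-1/4}. \]
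Fix $\phi\in C_c^\infty(\g)$ with $\|\phi\|_2=1$, and let $\phi_\eta=\eta^{-n/2}\phi(\cdot/\eta)$. For $\Xi\in\g^*$ define
\[ Q_\Xi f(y)=\int e^{i\Xi(g)}\phi_\eta(g)f(g^{-1}\cdot y)\,dg . \]
These operators commute with $A_t$. By Plancherel's theorem in $g$,
\begin{equation}\label{planch}
\int|Q_\Xi f(y)|^2d\Xi=(2\pi)^n\int|\phi_\eta(g)|^2|f(g^{-1}\cdot y)|^2dg .
\end{equation}
Apply \eqref{planch} to $W_\delta Af(\cdot,t)$ and enlarge the cube. We see that it suffices to prove
\begin{equation}\label{goal}
\int\|W_\delta AQ_\Xi f\|^2_{L^2(K\times E(\delta))}\,d\Xi\lesssim\delta^{1+c}\|f\|_2^2 .
\end{equation}

\subsubsection*{Low frequencies}
Since $\int\psi=0$, we have $\|W_\delta Ah\|_{L^2(K\times[1,2])}\lesssim\delta\sum_Y\|Yh\|_2$, where $Y$ runs over a basis of right invariant vector fields. Applying $Y$ to $Q_\Xi f$ replaces $\phi_\eta$ by $Y\phi_\eta+i\sum_j\Xi_jc_j\phi_\eta$, with fixed polynomials $c_j$. Hence, by \eqref{planch} for these new windows, the region $|\Xi|\le\Lambda$ contributes
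\[ O\big(\delta^2(\Lambda^2+\eta^{-2})\|f\|_2^2\big)=O(\delta^{3/2}\|f\|_2^2) \]
to \eqref{goal}.

\subsubsection*{The nonstationary part}
Let $|\Xi|>\Lambda$. We regard each $p\in\mathcal R$ as a function of $(x,t,\omega)\in K\times[1,3]\times\Sp$ by substituting
\[ \xi=(\Xi/|\Xi|)^{y},\qquad y=x\cdot t\omega . \]
Note that $|\xi|\sim1$. Let $N$ be a large integer. Choose a piecewise polynomial $C^N$ function $\chi$ with $0\le\chi\le1$, such that $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Put $a=\chi(\rho_0^{-2}\sum_\alpha p_\alpha^2)$. Regarding $Q_\Xi f$ as a function on $G\times\Sp$ that is constant in $\omega$, we have
\[ AQ_\Xi f=U_aQ_\Xi f+U_{1-a}Q_\Xi f . \]
The kernel of $U_{1-a}Q_\Xi$ at $(x,t;y')$ is
\[ \int_\Sp e^{i\Xi(g)}\phi_\eta(g)(1-a)\,d\sigma(\omega),\qquad g=x\cdot t\omega\cdot y'^{-1}. \]
On the support of the integrand $|g|\lesssim\eta$, so $R_\alpha g=t\Ad_yv(t\omega,u_\alpha)+O(\eta)$. Hence
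\[ R_\alpha[\Xi(g)]=|\Xi|\,\big(tp_\alpha+O(\eta)\big). \]
Thus the gradient of the phase has size $\gtrsim|\Xi|\rho_0$. Its higher derivatives are $O(|\Xi|)$, and each derivative of the amplitude costs $O(\eta^{-1})$. Each integration by parts therefore gains $(|\Xi|\rho_0\eta)^{-1}\le|\Xi|^{-1/4}$. The kernel has bounded support in $y'$. So for $N$ large this part contributes $O(\delta^2\|f\|_2^2)$ to \eqref{goal}.

\subsubsection*{The stationary part}
By \eqref{planch}, $\int\|Q_\Xi f\|_2^2\,d\Xi\lesssim\|f\|_2^2$. So it remains to show, uniformly in $\Xi$, that
\begin{equation}\label{crit}
\|W_\delta U_ah\|^2_{L^2(K\times E(\delta))}\lesssim\delta^{1+c}\|h\|^2_{L^2(G)} .
\end{equation}
Let $m_l=\max_{p\in\cG_l}|p|$. By the definition of the radical, there is an integer $M$ such that $m_{l+1}^M\lesssim\max_{p\in\cG_l'}|p|$ for all $l<\ell$. Put $\rho_{l+1}=\rho_l^\nu$, where $\nu<1/(2M)$ will be chosen small.

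On the support of $a$ we have $m_0\le\rho_0$. On the other hand $m_\ell\gtrsim1$, by Proposition \ref{alg} and compactness. So at each point of the support there is $l<\ell$ with $m_l\le\rho_l$ and $m_{l+1}>\rho_{l+1}$. Write $\rho=\rho_l$. At such a point some element of $\cG_l'$ has absolute value at least $\rho'=c\rho^{\nu M}$. As $\rho'\gg\rho$, this element is of type (I) or (II).

We can thus split $a$ into a bounded number of pieces $a'=a1_\Omega$. For each piece there are an index $l$ and a polynomial of type (I) or (II) in $\cG_l'$, such that on $\Omega$ we have $m_l\le\rho$ and this polynomial has absolute value at least $\rho'$. Each $a'$ is semialgebraic, if $\Xi/|\Xi|$ and the thresholds are treated as parameters. So Proposition \ref{kin} applies to it with uniform constants.

We shall use the following consequence of the inverse function theorem. If $q_1,\dots,q_i$ are bounded in $C^2(\Sp)$, then
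\begin{equation}\label{sub}
\sigma\{|q_1|,\dots,|q_i|\lesssim\rho,\ |\nabla q_1\wedge\dots\wedge\nabla q_i|\gtrsim\rho'\}\lesssim\rho^i\rho'^{-C},
\end{equation}
where $C$ depends only on $d$.

\subsubsection*{Type (I)}
Here $|p|\le\rho$ and $|R_\alpha p|\ge\rho'$ on $\Omega$. For $t\in E(\delta)$, the function $W_\delta U_{a'}h(\cdot,t)$ involves only radii within $2\delta$ of $E$. Let $\mathcal D$ be the set of $(y,\omega)$ such that $(y\cdot(-s\omega),s,\omega)\in\Omega$ for one of these radii $s$. Then we may replace $h$ by $F(y,\omega)=h(y)1_{\mathcal D}(y,\omega)$.

Since $\rho\ge\delta$, these radii are covered by $O(\rho^{-\beta})$ intervals of length $\rho$. Fix $y$, and hence $\xi$. On each interval we can freeze $s$ at the cost of an error $O(\rho)$ in $p$ and $R_\alpha p$. Then \eqref{sub} with $i=1$ gives
\[ \sigma\{\omega:(y,\omega)\in\mathcal D\}\lesssim\rho^{1-\beta}\rho'^{-C}. \]
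Proposition \ref{kin} and \eqref{kappa0} now yield
\begin{equation}\label{I}
\|W_\delta U_{a'}h\|^2_{L^2(K\times E(\delta))}\lesssim\delta^{1-\epsilon}\rho^{1-\beta}\rho'^{-C}\|h\|_2^2 .
\end{equation}

\subsubsection*{Type (II)}
Fix $(x,t)$, and let $\Omega_{x,t}\subset\Sp$ be the corresponding slice of $\Omega$. By \eqref{chain}, there are two functions of $\omega$ with $|q_1|,|q_2|\le\rho$ and $|\nabla q_1\wedge\nabla q_2|\gtrsim\rho'$ on $\Omega_{x,t}$. The same bounds hold, up to constants, on the $\rho$-neighborhood of $\Omega_{x,t}$. By \eqref{sub}, $\Omega_{x,t}$ is covered by $O(\rho^{3-d}\rho'^{-C})$ caps of radius $\rho$.

Consider a slab of width $s$ with unit normal $e$. Where $|\omega\wedge e|\le\rho^{1/2}$, it meets $\Sp$ in measure $O(s\rho^{(d-3)/2})$. This is $O(s\rho^{1/2})$ because $d\ge4$. In the complementary region it meets each cap in measure $O(s\rho^{d-2}\rho^{-1/2})$. Therefore
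\[ \sigma\{\omega\in\Omega_{x,t}:|1+\langle b,\omega\rangle|\le s\}\lesssim s\,\rho^{1/2}\rho'^{-C} \]
for $s\le 1/2$ and all $b$. For $s>1/2$ the same bound follows from \eqref{sub}. So \eqref{kappa} holds for $a'$ with $\kappa\sim\rho^{1/2}\rho'^{-C}\log(2/\delta)$, and Proposition \ref{kin} gives
\begin{equation}\label{II}
\|W_\delta U_{a'}h\|^2_{L^2(K\times[1,2])}\lesssim\delta^{1-\epsilon}\rho^{1/2}\rho'^{-C}\|h\|_2^2 .
\end{equation}

Finally, choose $\nu$ so that $C\nu M<\frac12\min(1-\beta,1/2)$. Since $\rho\le\delta^{\nu^\ell/16}$, the estimates \eqref{I} and \eqref{II} imply \eqref{crit} when $\epsilon$ is small enough. \qed

\subsection{Proof of Proposition \ref{alg}}\label{pfalg}
In this section all varieties and vector spaces are complex. Let $\Sigma\subset\C\times\g_\C^*\times\Sp_\C$ be the zero set of $\cJ_\ell$. This ideal is radical and contains $\cG_\ell'$. In particular it is stable under the $R_\alpha$. Since $SO(d,\C)$ is connected and acts transitively on $\Sp_\C$, we have $\Sigma=\mathcal Y\times\Sp_\C$ for an algebraic set $\mathcal Y$.

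Suppose that $(t,\Xi)\in\mathcal Y$ with $t\ne0$ and $\Xi\ne0$, and put
\[ Z=\{y\in G_\C:(t,\Xi^y)\in\mathcal Y\}. \]
This set contains $0$. We shall show that its codimension is both at most one and at least two.

\subsubsection*{Step 1: $\dim\overline{Z\cdot t\Sp_\C}\le\dim Z+1$}
Consider the map $\Theta(t',\xi,\omega)=(t',\xi^{-t'\omega})$. By \eqref{chain}, its fibers are copies of $\Sp_\C$ whose tangent spaces are spanned by the $D_\alpha$. At a smooth point of $\Sigma$, the tangent space of $\Sigma$ is the common kernel of the differentials $dp$, $p\in\cG_\ell$. The polynomials of type (II) vanish on $\Sigma$, so these differentials have rank at most one on the span of the $D_\alpha$. Thus the differential of $\Theta|_\Sigma$ has a kernel of dimension at least $d-2$ at smooth points.

By the theorem on the dimension of fibers, every fiber of $\Theta|_\Sigma$ has dimension at least $d-2$ at each of its points. The fiber of the map
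\[ Z\times\Sp_\C\to G_\C,\qquad (y,\omega)\mapsto y\cdot(-t\omega), \]
over a point $x$ is isomorphic to the fiber of $\Theta|_\Sigma$ over $(t,\Xi^x)$. So the image of this map has dimension at most $\dim Z+(d-1)-(d-2)$, as claimed.

\subsubsection*{Step 2: degeneration to the null cone}
Let $s\circ y$ denote the dilation that multiplies $V_j$ by $s^j$. It is an automorphism of $G_\C$. For a nonempty algebraic set $X\subset G_\C$, let $X_\infty$ be the set of all limits of $s_i\circ x_i$ with $x_i\in X$ and $0\ne s_i\to0$. This is the fiber at $s=0$ of the closure of $\{(s,s\circ x):s\ne0,\ x\in X\}$. Every component of that closure meets $\{s=0\}$ and is not contained in it. Hence $X_\infty$ is algebraic and $\dim X_\infty=\dim X$.

Let $\mathcal N=\{w\in V_1\setminus\{0\}:\langle w,w\rangle=0\}$. Given $w\in\mathcal N$ and $s_i\to0$, there are $\omega_i\in\Sp_\C$ with $s_it\omega_i\to w$. So $Z_\infty\cdot\mathcal N\subset(\overline{Z\cdot t\Sp_\C})_\infty$.

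Let $Z_0$ be a component of $Z_\infty$ of dimension $\dim Z$. By Step 1, the map $(y,w)\mapsto y\cdot(-w)$ on $Z_0\times\mathcal N$ has rank at most $\dim Z_0+1$. Let $\mathfrak d_y\subset\g$ be the tangent space of $Z_0$ at a smooth point $y$, moved to the identity by left translation. The tangent space of $\mathcal N$ at $w$ is $w^\perp$. So the rank bound says that
\begin{equation}\label{rank}
\dim\{u\in w^\perp:v(w,u)\in\mathfrak d_y\}\ge d-2\qquad\text{for all }w\in\mathcal N .
\end{equation}

\subsubsection*{Step 3: $Z_0$ has codimension at most one}
Let $\g_j=V_1\oplus\dots\oplus V_j$. Fix a smooth point $y\in Z_0$ near which the dimensions of all the spaces $\mathfrak d_y\cap\g_j$ are constant. Let $\mathfrak s_j$ be the projection of $\mathfrak d_y\cap\g_j$ to $V_j$, and let $\mathfrak s=\bigoplus\mathfrak s_j$. Then $\dim\mathfrak s=\dim Z_0$.

We first check that $\mathfrak s$ is a subalgebra. Elements of $\mathfrak d_y\cap\g_i$ and $\mathfrak d_y\cap\g_j$ extend to local vector fields on $Z_0$ with values in $\g_i$ and $\g_j$, respectively. The commutator of these fields is tangent to $Z_0$. It equals their pointwise bracket in $\g$ plus terms with differentiated coefficients, and those terms lie in $\g_{\max(i,j)}\subset\g_{i+j-1}$. Hence $[\mathfrak s_i,\mathfrak s_j]\subset\mathfrak s_{i+j}$.

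Now fix $w\in\mathcal N$ and apply \eqref{rank} to $sw$. The linear maps $u\mapsto v(sw,u)\bmod\mathfrak d_y$ on $w^\perp$ depend polynomially on $s$, and their kernels have dimension at least $d-2$. Over the ring of convergent power series in $s$, the kernel is a direct summand. So there is a subspace $H_w\subset w^\perp$ of dimension $d-2$ with the following property: each $u\in H_w$ is the value at $s=0$ of a holomorphic function $u(s)$ with $v(sw,u(s))\in\mathfrak d_y$. The coefficient of $s^j$ in $v(sw,u(s))$ lies in $\mathfrak d_y\cap\g_{j+1}$, and its component in $V_{j+1}$ is $(-\ad_w)^ju/(j+1)!$. Therefore
\begin{equation}\label{gen}
\ad_w^jH_w\subset\mathfrak s,\qquad j\ge0,\quad w\in\mathcal N .
\end{equation}

Since $d\ge3$, the cone $\mathcal N$ is irreducible, and each of its nonempty open subsets spans $V_1$. If $\dim\mathfrak s_1\le d-2$, then $\mathfrak s_1=H_w\subset w^\perp$ for all $w\in\mathcal N$. This forces $\mathfrak s_1=0$, which is impossible. If $\mathfrak s_1=V_1$, then $\mathfrak s=\g$.

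In the remaining case $V_1=\C e\oplus\mathfrak s_1$ for some $e$. The ideal $\mathfrak n=\mathfrak s_1\oplus V_2\oplus\dots\oplus V_r$ is spanned, modulo $[\mathfrak n,\mathfrak n]$, by the spaces $\ad_e^j\mathfrak s_1$. For generic $w\in\mathcal N$ we have $H_w=\mathfrak s_1\cap w^\perp$ and $w\in\lambda e+\mathfrak s_1$ with $\lambda\ne0$. Then $\ad_w^ju\equiv\lambda^j\ad_e^ju$ modulo $[\mathfrak n,\mathfrak n]$ for $u\in\mathfrak s_1$. The spaces $H_w$ with $w$ generic span $\mathfrak s_1$. So \eqref{gen} gives $\mathfrak s+[\mathfrak n,\mathfrak n]=\mathfrak n$, and nilpotency gives $\mathfrak s=\mathfrak n$. In all cases $\dim Z_0\ge n-1$.

\subsubsection*{Step 4: $Z_0$ has codimension at least two}
The polynomials $p_\alpha$ vanish on $\Sigma$. Hence $\Xi(\Ad_yv(te_j,e_i))=0$ for $y\in Z$ and $i\ne j$. Let $\Xi_m$ be the restriction of $\Xi$ to the highest layer $V_m$ on which it is nonzero, extended by zero to the other layers. The vector $v(te_j,e_i)$ equals $e_i$ plus terms in higher layers. Taking the terms of weighted degree $m-1$ in $y$, we find that the polynomials
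\[ P_i(y)=\Xi_m(\Ad_ye_i),\qquad 1\le i\le d, \]
vanish on $Z_\infty$.

Let $X_i$ be the left invariant vector field determined by $e_i$. Then $X_iP_j=\Xi_m(\Ad_y[e_i,e_j])$, and so
\begin{equation}\label{kill}
X_iP_j+X_jP_i=0 .
\end{equation}
The $P_i$ are not all identically zero. Otherwise, repeated differentiation at $y=0$ would show that $\Xi_m$ annihilates $\g$. Thus $Z_0\ne G_\C$.

Suppose that $Z_0=\{R=0\}$ with $R$ irreducible. Write $P_i=R^kU_i$, where $k\ge1$ and not all $U_i$ are divisible by $R$. By \eqref{kill},
\[ (X_iR)\,U_j+(X_jR)\,U_i=0\quad\text{on }Z_0,\qquad 1\le i,j\le d. \]
The symmetric product of two nonzero vectors is nonzero. So every $X_iR$ vanishes on $Z_0$, and is therefore divisible by $R$. Since $X_i$ lowers the weighted degree, $X_iR=0$ for all $i$. As the $X_i$ generate $\g$, the polynomial $R$ is constant, which is absurd.

Thus $\dim Z_0\le n-2$. This contradicts Step 3 and proves the proposition. \qed

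\begin{thebibliography}{99}

\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang, P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.

\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman, A. Seeger, \emph{The circular maximal operator on Heisenberg radial functions}, arXiv:1912.11718.

\bibitem{B} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

\bibitem{Ch} M. Christ, \emph{Hilbert transforms along curves. I. Nilpotent groups}, Ann. of Math. 122 (1985), 575--596.

\bibitem{CW} R. R. Coifman, G. Weiss, \emph{Transference methods in analysis}, CBMS Regional Conf. Ser. in Math. 31, Amer. Math. Soc., 1977.

\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem{DM} L. van den Dries, C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

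\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{GHW} A. Govindan Sheri, J. Hickman, J. Wright, \emph{Lacunary maximal functions on homogeneous groups}, arXiv:2305.04700.

\bibitem{Kim} J. Kim, \emph{Spherical averages on nilpotent groups}, arXiv:2610.36828.

\bibitem{Ko} J. J. Kohn, \emph{Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex domains: sufficient conditions}, Acta Math. 142 (1979), 79--122.

\bibitem{LL} J. Lee, S. Lee, \emph{$L^p-L^q$ estimates for the circular maximal operator on Heisenberg radial functions}, arXiv:2107.01089.

\bibitem{MS} D. M\"uller, A. Seeger, \emph{Singular spherical maximal operators on a class of two step nilpotent Lie groups}, Israel J. Math. 141 (2004), 315--340.

\bibitem{NaT} E. K. Narayanan, S. Thangavelu, \emph{An optimal theorem for the spherical maximal operator on the Heisenberg group}, Israel J. Math. 144 (2004), 211--219.

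\bibitem{NeT} A. Nevo, S. Thangavelu, \emph{Pointwise ergodic theorems for radial averages on the Heisenberg group}, Adv. Math. 127 (1997), 307--334.

\bibitem{RS} F. Ricci, E. M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals. II. Singular kernels supported on submanifolds}, J. Funct. Anal. 78 (1988), 56--84.

\bibitem{RSS} J. Roos, A. Seeger, R. Srivastava, \emph{Lebesgue space estimates for spherical maximal functions on Heisenberg groups}, arXiv:2103.09734.

\bibitem{RSS2} J. Roos, A. Seeger, R. Srivastava, \emph{Spherical maximal operators on Heisenberg groups: restricted dilation sets}, Studia Math. 273 (2023), 1--28.

\bibitem{Ryu} J. Ryu, \emph{Perturbed Nevo--Thangavelu maximal functions on two-step nilpotent groups}, arXiv:2611.28400.

\bibitem{RyS} J. Ryu, A. Seeger, \emph{Spherical maximal functions on two step nilpotent Lie groups}, Adv. Math. 453 (2024), 109846.

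\bibitem{SWW} A. Seeger, S. Wainger, J. Wright, \emph{Pointwise convergence of spherical means}, Math. Proc. Cambridge Philos. Soc. 118 (1995), 115--124.

\bibitem{St} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.

\end{thebibliography}

\end{document}
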